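\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbf E}}
\def\W{{\mathcal W}}
\def\cN{{\mathcal N}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\eps{\epsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Id}{{\rm Id}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Wasserstein rates in $p$-variation]{Sharp Wasserstein rates in $p$-variation for the invariance principle of deterministic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wasserstein distance in the invariance principle when paths are compared in $p$-variation norm, which is stronger than the uniform norm. For nonuniformly expanding or hyperbolic maps and flows with return time in $L^p$, $p>2$, and for vector-valued H\"older observables with nonzero covariance, we prove that this distance is asymptotic to a positive multiple of $n^{-1/2+1/p}$. The result comes from a coupling with Brownian motion that controls how often the error oscillates by $\lambda$, simultaneously for all $\lambda>0$. For intermittent maps we obtain matching upper and lower bounds for every variation exponent greater than $2$. As an application, we find the sharp rate in the rough path metric for the iterated invariance principle of nonuniformly expanding systems.
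\end{abstract}

\maketitle

\section{Introduction}

Birkhoff sums of a regular observable over a chaotic map behave in many respects like a random walk. Let $T:M\to M$ preserve a probability measure $\mu$, let $v:M\to\R^d$ have mean zero, and put
\begin{equation}\label{defS}
S(t):=\int_0^t v\circ T^{\lfloor u\rfloor}\,\rmd u\quad(t\ge0),\qquad W_n(t):=n^{-1/2}S(nt)\quad(0\le t\le1).
\end{equation}
The weak invariance principle (WIP) says that $W_n$ converges in law to a Brownian motion $W$. It holds for H\"older observables of systems modelled by Young towers \cite{Y1,Y2} with square-integrable return time; see \cite{KKM,MN}. Such a system is said to have \emph{order $p$} when its return time lies in $L^p$.

The first rates in the WIP for these systems are due to Antoniou and Melbourne \cite{AM}, in the L\'evy--Prokhorov distance. For the Wasserstein distance built on the uniform norm, Liu and Wang \cite[Theorem 3.4]{LW} proved that
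\begin{equation}\label{old}
\W_{p/2}(W_n,W)\le Cn^{-\frac14+\frac1{4(p-1)}}\qquad(d=1,\ p\ge4).
\end{equation}
Dedecker, Merlev\`ede and Rio \cite{DMR} improved the rate for $\W_2$ to $n^{-1/4}(\log n)^{1/4}$. Paviato \cite{Pa} and Fleming-V\'azquez \cite{FV} treated $d>1$, with exponents below $1/4$.

For independent summands in $L^p$ the correct uniform error is $n^{-1/2+1/p}$ \cite{KMT,Sa,GZ}. After work of Korepanov \cite{Ko}, the corresponding almost sure error $o(n^{1/p})$ for $S$ was obtained by Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM} for $d=1$. Very recently, Li and Wu \cite{LiWu} obtained it in every dimension and for flows. For exponential tails they also bound $\W_2$ with every exponent below $1/2$.

All these results measure the largest error between two paths, and say little about how often errors of a given size occur. That information is recorded by the $p$-variation norm, on which the rough path approach to homogenization is based \cite{CFKMZ}. Friz and Kifer \cite{FK} proved approximations in variation norms, with a small polynomial rate, under mixing assumptions. Interpolating with variation exponents close to $2$ turns a uniform error $n^{-1/2+1/p}$ only into a $p$-variation error $n^{-(1/2-1/p)(1-2/p)+\eps}$.

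In this paper we show that the stronger norm costs nothing in the exponent. Let $\W_{q,r}$ denote the Wasserstein distance of order $q$ for the $r$-variation norm. For every system of order $p>2$ and every $d\ge1$, we prove that
\begin{equation}\label{new}
\lim_{n\to\infty}n^{\frac12-\frac1p}\,\W_{p,p}(W_n,W)\quad\text{exists and is finite.}
\end{equation}
The limit is positive whenever $W\ne0$. Thus \eqref{new} strengthens \eqref{old} in the norm, the rate, the order of the distance, the range of $p$ and the dimension, and it is sharp for each individual system. The assumption on the return time cannot be weakened even to weak $L^p$. We know of no earlier statement of this kind, even for the doubling map.

We deduce \eqref{new} from an oscillation inequality. If the return time has tails $O(t^{-p})$, it gives a single coupling of $S$ with a Brownian motion $B$ such that
\[
\E\,\#\{\text{oscillations of $S-B$ of size greater than $\lambda$ in $[0,n]$}\}\le Cn\lambda^{-p}
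\]
for all $n$ and $\lambda$. The right-hand side is also the bound for the expected number of excursions longer than $\lambda$.

The proof starts from the martingale approximation of Korepanov, Kosloff and Melbourne \cite{KKM}. We build the coupling by repeatedly merging adjacent blocks. The idea of the merging step is taken from Li and Wu \cite{LiWu}: endpoint errors are moved into the last sub-block, and the Gaussian law is restored by a dimension-free transport bound. Three further ingredients give the variation estimate. First, an excursion of length $R$ enters a block only when at least $R^2$ units of time remain in it. Second, this truncation permits a short proof of a conditional central limit theorem in Wasserstein distance. Third, each scale of the error is estimated in two variation norms, one on either side of $p$, which avoids a logarithmic loss in the sum over scales.

Section 2 contains the definitions and three Gaussian estimates. The results for maps are stated in Section 3, and the oscillation inequality is proved in Section 4. Section 5 deals with flows, and Section 6 with iterated sums. The martingale inequalities that we quote are collected in the appendix.

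We write $\|\cdot\|_q$ for the $L^q$-norm and $\cN(\xi,A)$ for the normal law with mean $\xi$ and covariance $A$. The increment of a path $f$ between the endpoints of an interval $I$ is $f(I)$. Positive constants $c,C$ may vary between occurrences, but never depend on $n$, on $\lambda$ or on the level of a block. The notation $a_n\asymp b_n$ means $cb_n\le a_n\le Cb_n$ for large $n$. Probability spaces are enlarged whenever extra randomness is needed.

\section{Preliminaries}

\begin{de}
For a path $f$ on a compact interval $I$ and $1\le r<\infty$, let
\[
[f]_{r;I}:=\sup\Big(\sum_i|f(I_i)|^r\Big)^{1/r},\qquad [f]_{\infty;I}:=\sup_{I'\subset I}|f(I')|,
\]
where the first supremum is over finite families of non-overlapping subintervals $I_i$. Let $N_\lambda(f;I)$ be the largest number of non-overlapping subintervals with $|f(I_i)|>\lambda$. We omit $I$ when it is clear. For continuous processes $X,X'$ on $[0,1]$ that start at $0$, put
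\[
\W_{q,r}(X,X'):=\inf\big\|[X-X']_r\big\|_q,
\]
the infimum being over all couplings of their laws.
\end{de}

Since $\sup|f|\le[f]_\infty\le[f]_r$ when $f(0)=0$, the distance $\W_{q,r}$ dominates the distance $\W_q$ in \eqref{old}. We also write $\W_q$ for the usual Wasserstein distance between laws on $\R^d$. Estimating variation norms through $N_\lambda$ is a classical device; see \cite{PX}.

\begin{prop}\label{elem}
Let $1\le r<\infty$.
\begin{enumerate}
\item[(a)] $[f]_{r;I}^r$ and $N_\lambda(f;I)$ are superadditive in $I$ and lower semicontinuous in $f$.
\item[(b)] $N_{2\lambda}(f+g)\le N_\lambda(f)+N_\lambda(g)$, $\ \lambda^rN_\lambda(f)\le[f]_r^r$, and
\[
[f]_r^r\le2^r\sum_{\lambda\in2^{\mathbb Z}}\lambda^rN_\lambda(f).
\]
\item[(c)] If $f$ vanishes at the endpoints of intervals $I_i$ that partition $I$, then $[f]_{r;I}^r\le2^r\sum_i[f]_{r;I_i}^r$.
\end{enumerate}
\end{prop}

\begin{proof}
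Part (a) and the first two inequalities in (b) follow from the definitions. For the third, group the increments according to the interval $(\lambda,2\lambda]$ that contains their size. For (c), cut each subinterval at the first and last partition points that it contains. The middle piece has zero increment.
\end{proof}

The next estimate is an $L^s$ form of the proof of Talagrand's transport inequality by Girsanov's theorem \cite{FU,Leh}. It is important for us that the same drift serves all exponents. Put $\kappa(x):=\min(x,\sqrt x)$, an increasing subadditive function on $[0,\infty)$. In the rest of this section Brownian motions are standard and are defined on $[0,1]$.

\begin{prop}\label{drift}
Let $\P,\Q$ be equivalent probability measures, and put $\Lambda=\rmd\Q/\rmd\P$ and $\vartheta=\kappa(|\log\Lambda|)$. Suppose that under $\Q$ the process $w$ is a Brownian motion independent of a $\sigma$-field $\cG_0$. Then there is a process $\alpha$ such that under $\P$ the process $w'=w-\int_0^\cdot\alpha\,\rmd t$ is a Brownian motion independent of $\cG_0$, and for every $s>2$,
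\[
\E_\P\Big(\int_0^1|\alpha|^2\rmd t\Big)^{s/2}\le C_s\big(\E_\P\vartheta^s+\Q(\vartheta>1)\big).
\]
\end{prop}

\begin{proof}
All expectations refer to $\P$. Let $(\cG_t)$ be the augmented filtration generated by $\cG_0$ and $w$, and let $\Lambda_t=\E(\Lambda|\cG_t)$. Then $1/\Lambda_t$ is a strictly positive $\Q$-martingale. By martingale representation and Girsanov's theorem, there is $\alpha$ such that $w'$ is a $(\cG_t,\P)$-Brownian motion and
\[
X_t:=-\log\Lambda_t=X_0+\int_0^t\alpha\cdot\rmd w'+\tfrac12A_t,\qquad A_t:=\int_0^t|\alpha|^2\rmd u.
\]
Let $X^*=\sup_t|X_t|$ and $\sigma=\inf\{t:|X_t|\ge1\}\wedge1$. The local submartingales $X_{t\wedge\sigma}-X_0$ and $X_t-X_{t\wedge\sigma}$ are bounded in modulus by $2\min(X^*,1)$ and $2X^*1_{\{X^*\ge1\}}$, respectively. Theorem \ref{garsia} gives
\[
\|A_\sigma^{1/2}\|_s\le C\|\min(X^*,1)\|_s,\qquad \|A_1-A_\sigma\|_{s/2}\le C\|X^*1_{\{X^*\ge1\}}\|_{s/2}.
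\]
Hence $\E A_1^{s/2}\le C\E\kappa(X^*)^s$.

Let $M^1_t,M^2_t,M^3_t$ be the conditional expectations given $\cG_t$ of $\vartheta1_{\{\vartheta\le1\}}$, $\vartheta^21_{\{\vartheta>1\}}$ and $\Lambda1_{\{\vartheta>1\}}$. Jensen's inequality gives $X_t\le M_t^1+M_t^2$. Also $\Lambda_t\le1+2M^1_t+M^3_t$. Therefore
\[
\kappa(X^*)\le2\sup M^1+(\sup M^2)^{1/2}+\log(1+\sup M^3).
\]
By Doob's inequality in $L^s$ and $L^{s/2}$, the first two terms have $s$-th moments at most $C\E\vartheta^s$. Finally, $\P(\sup M^3>x)\le\Q(\vartheta>1)/x$. Integrating this bound shows that the last term has $s$-th moment at most $C\Q(\vartheta>1)$.
\end{proof}

\begin{prop}\label{mix}
Let $s>2$. Let $\xi$ be a random vector and $A$ a random symmetric matrix with $|\xi|\le C_0$ and $|A|\le1/(4s)$ in operator norm. Then the mixture $\nu=\E\,\cN(\xi,\Id+A)$ satisfies
\[
\W_s(\nu,\cN(0,\Id))\le C\big(|\E\xi|+|\E(\xi\otimes\xi+A)|+\E(|\xi|^3+|\xi||A|+|A|^2)\big),
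\]
where $C$ depends only on $s,d,C_0$.
\end{prop}

\begin{proof}
Write $\cN=\cN(0,\Id)$, and let $g_{\xi,A}$ be the density of $\cN(\xi,\Id+A)$ with respect to $\cN$. In the given range, its derivatives in $(\xi,A)$ of order at most three are bounded by $Ce^{|x|^2/(4s)}\in L^s(\cN)$. Taylor's formula gives, in $L^s(\cN)$,
\[
g_{\xi,A}(x)=1+\xi\cdot x+\tfrac12\langle\xi\otimes\xi+A,\,x\otimes x-\Id\rangle+O(|\xi|^3+|\xi||A|+|A|^2).
\]
With $g=\E g_{\xi,A}$, it remains to show that $\W_s(\nu,\cN)\le C\|g-1\|_{L^s(\cN)}$; compare \cite{Led}. Apply Proposition \ref{drift} with Wiener measure $\Q$, trivial $\cG_0$ and $\rmd\P=g(w(1))\,\rmd\Q$. Under $\P$, the pair $(w(1),w'(1))$ couples $\nu$ and $\cN$. The claim follows from the elementary bound
\[
g\,\kappa(|\log g|)^s+1_{\{|\log g|>1\}}\le C|g-1|^s.\qedhere
\]
\end{proof}

Our version of the merging step of \cite{LiWu} is the following.

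\begin{prop}\label{move}
Let $B$ be a Brownian motion and $G$ a standard normal vector, each independent of a $\sigma$-field $\cH$. Let $0<\eps<1$, and let $e$ be a random vector. Suppose that the increments of $B$ after time $1-\eps$ are independent of $(\cH,e,B|_{[0,1-\eps]})$. Then there is a Brownian motion $B'$, independent of $\cH$, such that $B'(1)-B(1)-e$ has the same law as $G-B(1)-e$ and, for every $s>2$,
\[
\big\|[B'-B]_1\big\|_s\le C_{s,d,\eps}\|e\|_s+\|G-B(1)-e\|_s.
\]
\end{prop}

\begin{proof}
Put $\widetilde B(t)=B(t)+\eps^{-1}(t-1+\eps)_+\,e$, and define $\Q$ by
\[
\log\frac{\rmd\Q}{\rmd\P}=-\frac{e\cdot B([1-\eps,1])}{\eps}-\frac{|e|^2}{2\eps}
=-\frac{e\cdot\widetilde B([1-\eps,1])}{\eps}+\frac{|e|^2}{2\eps}.
\]
Apply the Cameron--Martin formula conditionally on $(\cH,e,B|_{[0,1-\eps]})$. It shows that these data have the same law under $\Q$ as under $\P$, and that under $\Q$ the later increments of $\widetilde B$ are Brownian and independent of them. In particular, $\widetilde B$ is a $\Q$-Brownian motion independent of $\cH$. Under each of the two measures we have $\vartheta\le\eps^{-1/2}|e|(1+|\zeta|)$ for a standard normal vector $\zeta$ independent of $e$. Thus
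\[
\E_\P\vartheta^s+\Q(\vartheta>1)\le C\E|e|^s.
\]

Take a further independent standard normal vector $\xi$. Under $\Q$, the process $w(t)=\widetilde B(t)-t\widetilde B(1)+t\xi$ is a Brownian motion independent of $\cG_0=\cH\vee\sigma(\widetilde B(1))$. Let $w'$ and $\alpha$ be given by Proposition \ref{drift}, and work under $\P$ from now on. Draw $G'$ from the conditional law of $G$ given $\cG_0$, conditionally independently of everything else. Then $w'$, $G'$ and $\cH$ are mutually independent, so
\[
B'(t):=w'(t)-tw'(1)+tG'
\]
is a Brownian motion independent of $\cH$. Moreover, $G'-\widetilde B(1)$ has the law of $G-\widetilde B(1)$, and
\[
B'(t)-B(t)=\widetilde B(t)-B(t)+t\big(G'-\widetilde B(1)\big)-\int_0^t\alpha\,\rmd u+t\int_0^1\alpha\,\rmd u.
\]
The total variation of this path is at most $|e|+|G'-\widetilde B(1)|+2(\int_0^1|\alpha|^2\rmd u)^{1/2}$.
\end{proof}

\section{Nonuniformly expanding/hyperbolic maps}

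\subsection{Nonuniformly expanding maps}
We work in the setting of \cite[Section 3.1]{LW}. Thus $T$ is a nonsingular ergodic map of a bounded metric space $(M,d_M)$ carrying a Borel probability measure $\rho$. There are a set $Y$ of positive measure, an at most countable partition $\{Y_j\}$ of $Y$, and an integrable return time $R:Y\to\mathbb Z^+$ that is constant on each $Y_j$. The induced map $F=T^R$ sends each $Y_j$ bijectively onto $Y$, modulo null sets. For some $\lambda_*>1$, $\eta\in(0,1]$ and all $x,y$ in a common $Y_j$,
\begin{enumerate}
\item $d_M(Fx,Fy)\ge\lambda_*d_M(x,y)$;
\item $d_M(T^lx,T^ly)\le Cd_M(Fx,Fy)$ for $0\le l<R(x)$;
\item the logarithms of the $\rho$-Jacobian of $F$ at $x$ and $y$ differ by at most $Cd_M(Fx,Fy)^\eta$.
\end{enumerate}
Let $\mu_Y$ be the absolutely continuous $F$-invariant probability measure. The tower $\{(y,l):0\le l<R(y)\}$ carries the normalized product of $\mu_Y$ and counting measure, and $\mu$ is the image of that measure under $(y,l)\mapsto T^ly$.

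Throughout, $v:M\to\R^d$ is H\"older with $\int v\,\rmd\mu=0$. Decreasing $\eta$ if necessary, we take its exponent to be $\eta$. The processes \eqref{defS} are defined on $(M,\mu)$. The covariance of $W$ is $\Sigma=\lim_n\E\,W_n(1)\otimes W_n(1)$, which may be singular.

\begin{thm}[Oscillation inequality]\label{osc}
For every $p>2$ there is $\delta\in(0,p-2)$ with the following property. Let $T$ be a nonuniformly expanding map of order $p-\delta$, and put
\[
\Psi(\lambda):=\int_Y\min\big\{(R/\lambda)^{p-\delta},(R/\lambda)^{p+\delta}\big\}\,\rmd\mu_Y.
\]
Then $S$ can be coupled with a Brownian motion $B$ of covariance $\Sigma$ so that
\[
\E N_\lambda(S-B;[0,n])\le Cn\Psi(\lambda)\qquad\text{for all }n\ge1,\ \lambda>0.
\]
\end{thm}

The proof occupies Section 4. We first derive the Wasserstein rates from it.

\begin{thm}\label{main}
Let $T$ be a nonuniformly expanding map of order $p>2$. There is a finite constant $c_*=c_*(T,v,p)$ such that
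\[
\W_{p,p}(W_n,W)\le c_*n^{-\frac12+\frac1p}\quad(n\ge1),\qquad
\lim_{n\to\infty}n^{\frac12-\frac1p}\W_{p,p}(W_n,W)=c_*.
\]
If $\Sigma\ne0$, then $c_*>0$ and $\W_{q,p}(W_n,W)\asymp n^{-1/2+1/p}$ for every $q\in[1,p]$.
\end{thm}

\begin{proof}
Summing two geometric series gives
\begin{equation}\label{sumPsi}
\sum_{\lambda\in2^{\mathbb Z}}\lambda^p\Psi(\lambda)\le C\int R^p\,\rmd\mu_Y.
\end{equation}
Let $c_n:=n^{p/2}\W_{p,p}(W_n,W)^p$. This is the infimum of $\E[S-B]_{p;[0,n]}^p$ over all couplings. By Theorem \ref{osc} and Proposition \ref{elem}(b), $c_n\le Cn$. A coupling on $[0,n+k]$ restricts to couplings on $[0,n]$ and $[n,n+k]$, and both processes have stationary increments under integer shifts. Hence $c_{n+k}\ge c_n+c_k$ by Proposition \ref{elem}(a). Fekete's lemma gives $c_n/n\to\sup_kc_k/k=:c_*^p<\infty$.

For the lower bound, H\"older's inequality gives, in every coupling,
\[
[S-B]_{p;[0,n]}\ge n^{\frac1p-1}\sum_{j<n}\big(|B(j+1)-B(j)|-\sup|v|\big)_+.
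\]
If $\Sigma\ne0$, the expectation of the right-hand side is a positive multiple of $n^{1/p}$.
\end{proof}

\begin{thm}\label{weak}
Let $T$ be a nonuniformly expanding map with $\mu_Y(R>t)=O(t^{-p})$, $p>2$. Let $2<r\le\infty$, and let $q\in[1,r]$ be finite. Then for $n\ge2$,
\begin{equation}\label{table}
\W_{q,r}(W_n,W)\le C\begin{cases}
n^{-\frac12+\frac1r},& r<p,\\
n^{-\frac12+\frac1p}(\log n)^{\frac1p},& r=p\text{ or }q=p,\\
n^{-\frac12+\frac1p},& q<p<r,\\
n^{\frac12-\frac{p-1}q},& q>p.
\end{cases}
\end{equation}
\end{thm}

\begin{proof}
If $r<p$, then $T$ has order $r$ and Theorem \ref{main} applies. The case $r=\infty$ follows from that of any finite $r>\max(p,q)$. So let $p\le r<\infty$, and use the coupling of Theorem \ref{osc}. Write $N_\lambda=N_\lambda(S-B;[0,n])$. The tail assumption gives $\Psi(\lambda)\le C\min(\lambda^{-p},\lambda^{-p+\delta})$.

Split the sum in Proposition \ref{elem}(b) at $n^{1/p}$. Since $q\le r$ and $N_\lambda$ is an integer,
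\[
\big\|[S-B]_r\big\|_q\le C\Big(\sum_{\lambda\le n^{1/p}}\lambda^r\,\E N_\lambda\Big)^{1/r}+C\Big(\sum_{\lambda>n^{1/p}}\lambda^q\,\E N_\lambda\Big)^{1/q},
\]
with $\lambda$ dyadic. The first term is $O((n\log n)^{1/p})$ if $r=p$, and $O(n^{1/p})$ if $r>p$. For $\lambda>2(1+\sup|v|)n$ we have
\[
\E N_\lambda\le\E N_{\lambda/2}(B)\le C(\sqrt n/\lambda)^{2q+2},
\]
so these values of $\lambda$ contribute $O(1)$ to the second sum. The remaining part of that sum is at most $Cn\sum_{n^{1/p}<\lambda\le Cn}\lambda^{q-p}$. Dividing by $\sqrt n$ gives \eqref{table}.
\end{proof}

\begin{rem}
(1) Theorem \ref{osc} implies $\P(\sup_{t\le n}|S(t)-B(t)|>\lambda)\le Cn\Psi(\lambda)$. If $R\in L^p$, then $\sum_j2^j\Psi(\eps2^{j/p})<\infty$ for each $\eps>0$. The Borel--Cantelli lemma thus recovers, in our setting, the almost sure error $o(n^{1/p})$ of \cite{CDKM,LiWu}.

(2) Uniformly expanding maps and Viana maps have order $p$ for every $p$; see \cite{LW}. For them, Theorem \ref{main} gives the exact rate for every finite variation exponent greater than $2$. In the uniform norm it gives $O(n^{-1/2+\eps})$, and we do not obtain a logarithmic refinement there.
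\end{rem}

\begin{exam}[Pomeau--Manneville intermittent maps]\label{PM}
Let $0<\gamma<\frac12$. Define $Tx=x(1+2^\gamma x^\gamma)$ on $[0,\frac12)$ and $Tx=2x-1$ on $[\frac12,1]$. The first return time to $Y=[\frac12,1]$ satisfies $\mu_Y(R=l)\asymp l^{-p-1}$ with $p=1/\gamma$; see \cite{Y2}. We claim that \emph{if $v(0)\ne0$ and $\Sigma\ne0$, then every bound in \eqref{table} is of the exact order}. In particular, Theorem \ref{main} fails if $R$ is only in weak $L^p$. As in \cite{CDKM}, the obstruction comes from long excursions.

The case $r<p$ is contained in Theorem \ref{main}. For the others, let $n$ be large and take any coupling of $S$ and $B$. During an excursion from $Y$, the number of iterates outside a fixed neighbourhood of $0$ is bounded. So a long excursion changes $S$ by at least $|v(0)|R/2$. On the other hand, $|B(I)|\le|I|^{3/4}$ for all $I\subset[0,n]$ with integer endpoints and $|I|\ge n^{1/(2p)}$, apart from an event whose probability decays faster than any power of $n$. Off this event, every excursion inside $[0,n]$ of length $R\ge n^{1/(2p)}$ changes $S-B$ by at least $cR$.

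For $g\ge0$, put $X_g=\sum_{j<n/2}(1_Y\,g(R))\circ T^j$ and $\bar g=\int g(R)\,\rmd\mu_Y$. Bounded distortion gives $\int g(R)\,g(R\circ F^k)\,\rmd\mu_Y\le C\bar g^2$ for $k\ge1$. Hence
\[
\E X_g\asymp n\bar g,\qquad \E X_g^2\le n\int g(R)^2\rmd\mu_Y+C(n\bar g)^2.
\]
We apply the Paley--Zygmund inequality twice. The choice $g=1_{[\lambda,2\lambda]}$ gives
\[
\P([S-B]_\infty\ge c\lambda)\ge cn\lambda^{-p}\qquad(n^{1/p}\le\lambda\le n/4).
\]
Integration against $\lambda^{q-1}\rmd\lambda$ proves the claim for $r>p$. For $r=p$, take $g(l)=l^p$ on $[n^{1/(2p)},n^{1/p}]$ and $g=0$ elsewhere. Then $\bar g\asymp\log n$ and $\int g(R)^2\rmd\mu_Y\le Cn$. So $[S-B]_p^p\ge cn\log n$ with probability at least $c$, as required.
\end{exam}

\subsection{Nonuniformly hyperbolic diffeomorphisms}
Now let $T$ be nonuniformly hyperbolic in the sense of \cite[Section 3.2]{LW}, that is, modelled by a Young tower with exponential contraction along stable leaves. Axiom A attractors and H\'enon-type attractors are examples. We use only the following reduction, for which see \cite[Section 5]{KKM} and \cite[Lemma 4.7]{LW}.

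\begin{lem}\label{sinai}
The tower map $\widehat T:\Delta\to\Delta$ has measure-preserving factor maps $\pi$ onto $T$ and $\bar\pi$ onto the quotient tower map $\bar T:\bar\Delta\to\bar\Delta$. For a symbolic metric, $\bar T$ is nonuniformly expanding, with the same return time. For every H\"older $v$ on $M$ there are a H\"older function $\bar v$ on $\bar\Delta$ and a bounded function $\psi$ on $\Delta$ such that
\[
v\circ\pi=\bar v\circ\bar\pi+\psi-\psi\circ\widehat T.
\]
\end{lem}

\begin{thm}\label{hyp}
Theorems \ref{osc}, \ref{main} and \ref{weak} hold for nonuniformly hyperbolic maps.
\end{thm}

\section{Proof of Theorem \ref{osc} and Theorem \ref{hyp}}

Since $(p-2)^2>0$, we can fix $\beta$ with $\max(0,1-p/4)<\beta<1/p$. Put
\[
a=p-\delta,\qquad b=p+\delta,\qquad s_0=p-2\delta,\qquad s_1=p+2\delta,
\]
where $\delta>0$ is so small that
\begin{equation}\label{par}
s_0>2,\qquad s_1\le2(a-1),\qquad4-4\beta\le a,\qquad s_0(1-2\beta)\ge b-2.
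\end{equation}
This is possible because all four inequalities are strict at $\delta=0$. They imply $3-2\beta\le a$ and $s_0+2\ge b$. We assume that $R\in L^a$. From the definition of $\Psi$,
\begin{equation}\label{Psi}
x^{-b}\Psi(\lambda)\le\Psi(x\lambda)\le x^{-a}\Psi(\lambda)\quad(x\ge1),\qquad1\le\Psi(1)<\infty.
\end{equation}

\subsection{Martingale approximation}
To cover semiflows later, we write $\tau$ for the duration of an excursion, and $v(y,u)$ for the value of the observable at height $u\in[0,\tau(y))$ above $y\in Y$. For a map, $\tau=R$ and $v(y,u)=v(T^{\lfloor u\rfloor}y)$. Let $V(y)=\int_0^{\tau(y)}v(y,u)\,\rmd u$, so that $\int V\rmd\mu_Y=0$.

For $k\in\{1,2\}$, say that a function $\varphi$ on $Y$ has \emph{weight $R^k$} if
\[
|\varphi(x)|\le CR(x)^k,\qquad|\varphi(x)-\varphi(y)|\le CR(x)^kd_M(Fx,Fy)^\eta
\]
whenever $x,y$ lie in a common $Y_j$. Both $V$ and $\tau$ have weight $R$, and $R\le\tau\le CR$.

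We recall some standard facts; see \cite[Section 2]{KKM}. After a null set is discarded, the transfer operator $P$ of $(F,\mu_Y)$ is a Markov operator which moves a point to its preimage in $Y_j$ with probability at most $C\mu_Y(Y_j)$. It maps functions of integrable weight to H\"older functions. Its powers contract H\"older functions of mean zero exponentially fast. Consequently, if $\varphi$ has weight $R^k$ and mean zero, then $\chi_\varphi=\sum_{j\ge1}P^j\varphi$ is bounded and H\"older, and
\begin{equation}\label{dec}
\varphi=m_\varphi+\chi_\varphi\circ F-\chi_\varphi,\qquad Pm_\varphi=0,
\end{equation}
where $m_\varphi$ has weight $R^k$.

Put $m=m_V$, $\chi=\chi_V$ and $\Sigma=\int m\otimes m\,\rmd\mu_Y/\int\tau\,\rmd\mu_Y$, which is the limiting covariance. Almost surely $m$ takes values in the range of $\Sigma$, and we replace it by its projection onto that range. All martingales and Brownian motions in this section take values there. We use coordinates on this subspace in which $\Sigma=\Id$. (If $\Sigma=0$, they all vanish and Steps 1--3 below are not needed.)

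The function $\varphi=m\otimes m-\tau\Id$ has weight $R^2$ and mean zero. Adding a multiple of $\Id$ to $\chi_\varphi$, we obtain a bounded, positive semidefinite matrix function $\Gamma$ with
\begin{equation}\label{Gamma}
Pm=0,\qquad P(m\otimes m-\tau\Id+\Gamma)=\Gamma,\qquad|m|\le C\tau.
\end{equation}

Next we reverse time. Let $x_0=(y_0,t_0)$ have the invariant law on the tower. Let $y_0,y_1,\dots$ be the Markov chain with transition operator $P$, so that $Fy_i=y_{i-1}$. Put
\[
\tau_i=\tau(y_i),\qquad m_i=m(y_i),\qquad t_i=t_{i-1}+\tau_i,\qquad\cF_i=\sigma(x_0,y_1,\dots,y_i).
\]
We say that step $i\ge1$ \emph{begins} at time $t_{i-1}$. These times are at least $1$ apart, and for $g\ge0$,
\begin{equation}\label{dom}
\E\big(g(R(y_i))\,\big|\,\cF_{i-1}\big)\le C\int g(R)\,\rmd\mu_Y.
\end{equation}
Let $x_t=(y_i,t_i-t)$, where $i$ is the least index with $t_i\ge t$. This Markov process is the tower orbit read backwards, and it is stationary under integer shifts. Define
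\[
S^*(t)=\int_0^tv(x_u)\,\rmd u,\qquad Z(t)=\sum_{i:\,t_{i-1}<t}m_i.
\]
On $[0,n]$, the process $S^*(n)-S^*(n-t)$ has the law of $S$. This reversal preserves Brownian motion, the variation norms and $N_\lambda$.

\begin{lem}\label{SZ}
$\E N_\lambda(S^*-Z;[0,n])\le Cn\Psi(\lambda)$ for all $n\ge1$ and $\lambda>0$.
\end{lem}

\begin{proof}
Let $g(t)=S^*(t)-S^*(t\wedge t_0)-Z(t)$. It vanishes on $[0,t_0]$, and $g(t_i)=\chi(y_0)-\chi(y_i)$ is bounded. So both the supremum of $|g|$ and the total variation of $g$ on $[t_{i-1},t_i]$ are at most $C_1\tau_i$. Let $g'$ equal $g$ on the intervals $(t_{i-1},t_i]$ with $C_1\tau_i>\lambda/4$, and let it vanish elsewhere. Then $|g-g'|\le\lambda/4$, so
\[
N_\lambda(g)\le\frac2\lambda[g']_1\le\frac C\lambda\sum_{i=1}^n\tau_i1_{\{\tau_i>c\lambda\}}.
\]
The initial piece $S^*(\cdot\wedge t_0)$ is Lipschitz, so its count is at most $Cn\lambda^{-1}1_{\{t_0>c\lambda\}}$. By \eqref{dom} and the form of the invariant law, both bounds have expectation at most
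\[
Cn\int(R/\lambda)1_{\{R>c\lambda\}}\,\rmd\mu_Y\le Cn\Psi(\lambda).
\]
Proposition \ref{elem}(b) and \eqref{Psi} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{osc}}
For $\ell\ge0$ and $I=[t',t)$, define
\[
m_i^{\ell}:=m_i1_{\{\tau_i^2\le\ell\}}-\E\big(m_i1_{\{\tau_i^2\le\ell\}}\,\big|\,\cF_{i-1}\big),\qquad
X_I:=\sum_{i:\,t_{i-1}\in I}m_i^{\,t-t_{i-1}}.
\]
Thus each step is truncated according to the time that remains in $I$. Note that $m_i^0=0$, and that $m_i^\ell\to m_i$ as $\ell\to\infty$.

\medskip
{\bf Step 1. A conditional central limit theorem.}

\begin{lem}\label{clt}
For each $L\ge1$ there is a vector $G$ of law $\cN(0,L\,\Id)$, independent of $x_0$, with $\|X_{[0,L)}-G\|_{s_1}\le CL^\beta$.
\end{lem}

\begin{proof}
Write $s=s_1$. Let $\nu_{y,t}$ be the law of $X_{[0,t)}$ when $x_0=(y,0)$, with $\nu_{y,t}=\delta_0$ for $t\le0$. For $t>0$ put $Q_{y,t}=t\,\Id+\Gamma(y)$. We prove by induction on $\lceil t\rceil$ that, for a suitable $C_*\ge1$,
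\begin{equation}\label{ind}
\sup_y\W_s\big(\nu_{y,t},\cN(0,Q_{y,t})\big)\le C_*(1+t)^\beta.
\end{equation}
On any bounded range $t\le t_*$ the left-hand side is bounded. Let $t>t_*$, where $t_*$ is large. The constants $C$ below depend on neither $t_*$ nor $C_*$.

Condition on $x_0=(y,0)$. By the Markov property, $\nu_{y,t}$ is the mixture over $y_1$ of the laws $\nu_{y_1,t-\tau_1}$ translated by $m_1^t$. Let $\Omega=\{\tau_1\le t/(8s)\}$. This event contains $\{\tau_1^2\le t\}$, and $\P(\Omega^c)\le Ct^{-a}$. Let $\nu'$ be the mixture of $\cN(m_1^t,Q_{y_1,t-\tau_1})$ on $\Omega$ and $\cN(0,Q_{y,t})$ on $\Omega^c$. Since $\tau_1\ge1$, the induction hypothesis and the convexity of $\W_s^s$ give
\begin{equation}\label{first}
\begin{split}
\W_s(\nu_{y,t},\nu')^s&\le(C_*t^\beta)^s+Ct^{-a}\big(C_*t^\beta+C\sqrt t\big)^s\\
&\le(C_*t^\beta)^s\Big(1+\frac C{t^2}+\frac C{C_*t}\Big).
\end{split}
\end{equation}
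Here we used $s/2-a\le-1$.

To compare $\nu'$ with $\cN(0,Q_{y,t})$, put
\[
\xi=1_\Omega\,Q_{y,t}^{-1/2}m_1^t,\qquad A=1_\Omega\,Q_{y,t}^{-1/2}\big(\Gamma(y_1)-\Gamma(y)-\tau_1\Id\big)Q_{y,t}^{-1/2}.
\]
Then $|\xi|\le C\min(\tau_1/\sqrt t,1)$ and $|A|\le\min(C\tau_1/t,1/(4s))$. Since $3-2\beta\le a$,
\[
\E\big[\tau_1^2\min(\tau_1,\sqrt t)\big]\le t^\beta\,\E\tau_1^{3-2\beta}\le Ct^\beta.
\]
In particular, $\E[\tau_1^21_{\{\tau_1^2>t\}}]\le Ct^{\beta-1/2}$. As $Pm=0$, the centring term in $m_1^t$ is $O(t^{\beta-1})$. Together with \eqref{Gamma}, these estimates yield
\[
|\E\xi|+|\E(\xi\otimes\xi+A)|+\E(|\xi|^3+|\xi||A|+|A|^2)\le Ct^{\beta-3/2}.
\]
By Proposition \ref{mix} and scaling, $\W_s(\nu',\cN(0,Q_{y,t}))\le Ct^{\beta-1}$. Combining this with \eqref{first}, we bound the left-hand side of \eqref{ind} by
\[
C_*t^\beta+C_*t^{\beta-1}\Big(\frac Ct+\frac C{C_*}\Big).
\]
Choose $t_*$, and then $C_*$, so large that the bracket is at most $\beta/2$ and \eqref{ind} holds for $t\le t_*$. Since $t^\beta+\frac\beta2t^{\beta-1}\le(1+t)^\beta$, the induction closes.

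Given $x_0=(y_0,t_0)$, the law of $X_{[0,L)}$ is $\nu_{y_0,L-t_0}$. By \eqref{ind}, its $\W_s$-distance from $\cN(0,L\,\Id)$ is at most $C(L^\beta+\sqrt{t_0})$. Also $\E t_0^{s/2}\le C\int R^{s/2+1}\rmd\mu_Y<\infty$ by \eqref{par}. A measurable choice of optimal couplings given $x_0$ (see \cite[Corollary 5.22]{Vi}) provides $G$.
\end{proof}

{\bf Step 2. Construction of the coupling.}
Fix an integer $K$ with $K^\beta\ge4$, and put $L_k=K^k$. The \emph{blocks of level $k$} are the intervals $[jL_k,(j+1)L_k)$. Let $\ell_k(t)$ be the distance from $t$ to the right endpoint of its block of level $k$, and let $\ell_{-1}=0$. Define
\[
D_k(t):=\sum_{i:\,t_{i-1}<t}\Big(m_i^{\ell_k(t_{i-1})}-m_i^{\ell_{k-1}(t_{i-1})}\Big),\qquad k\ge0.
\]
Then $Z=\sum_kD_k$. If $I$ is a block of level $k\ge1$ with consecutive sub-blocks $I_1,\dots,I_K$ of level $k-1$, then
\begin{equation}\label{DI}
D_k(I)=X_I-\sum_{j=1}^KX_{I_j}.
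\end{equation}
Since $\ell_k=\ell_{k-1}$ on $I_K$, the steps that begin in $I_K$ do not contribute to $D_k(I)$.

A \emph{coupling of level $k$} is a joint law of $x_0$, the steps that begin in $[0,L_k)$, and Brownian motions $B^0,\dots,B^k$ on $[0,L_k]$, each of which is independent of $x_0$. Steps are recorded by the indices of their partition elements, so a regular conditional law given $x_0$ exists. At level $0$, we take $B^0$ independent of everything else.

Given a coupling of level $k-1$, we \emph{concatenate} $K$ copies of it on $I=[0,L_k)$. That is, we draw the data on $I_1,\dots,I_K$ in turn, each from the conditional law given the state at the left endpoint of the sub-block. By the Markov property, the steps have the correct law. By stationarity, the data on each $I_j$ have the law of the coupling of level $k-1$. The increments of each $B^l$, $l<k$, on $I_j$ are independent of all earlier data. So each $B^l$ is a Brownian motion on $I$ independent of $x_0$. It remains to define $B^k$. For a block $I$ of level $k$, write $e_I=X_I-B^k(I)$.

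\begin{lem}\label{hier}
The Brownian motions $B^k$ can be chosen so that, for blocks $I$ of level $k$ and all $s\in[s_0,s_1]$,
\[
\|e_I\|_{s_1}\le CL_k^\beta,\qquad\big\|[B^k-B^{k-1}]_{1;I}\big\|_s\le C\big(L_k^\beta+\|D_k(I)\|_s\big),
\]
where $k\ge1$ in the second estimate.
\end{lem}

\begin{proof}
The first estimate is clear for $k=0$. For $k\ge1$, concatenate as above and put
\[
e=D_k(I)+\sum_{j<K}e_{I_j}.
\]
This vector is determined by the data on $I_1,\dots,I_{K-1}$. By \eqref{DI},
\[
B^{k-1}(I)+e=X_I-e_{I_K}.
\]
Adjoin the vector $G$ of Lemma \ref{clt}, with $L=L_k$. After Brownian scaling, Proposition \ref{move} applies to $B^{k-1}$ with $\cH=\sigma(x_0)$ and $\eps=1/K$. Let $B^k$ be the Brownian motion that it provides. Then
\[
\|e_I\|_{s_1}\le\|e_{I_K}\|_{s_1}+\|G-X_I+e_{I_K}\|_{s_1}\le2\|e_{I_K}\|_{s_1}+CL_k^\beta.
\]
As $K^\beta\ge4$, the first estimate follows by induction. The second then follows from Proposition \ref{move}, because $\|e\|_s\le\|D_k(I)\|_s+CL_k^\beta$.
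\end{proof}

{\bf Step 3. Oscillations of the error.}

\begin{prop}\label{ZB}
In the coupling of level $J$, with $n=L_J$,
\[
\E N_\lambda(Z-B^J;[0,n])\le Cn\Psi(\lambda)\qquad\text{for all }\lambda>0.
\]
\end{prop}

\begin{proof}
Put $\lambda_k=\sqrt{L_k}$, and let $s\in[s_0,s_1]$. By \eqref{par} and \eqref{Psi},
\begin{equation}\label{small}
L_k^{\beta s}\le\lambda_k^{s+2-b}\le L_k\lambda_k^s\Psi(\lambda_k).
\end{equation}

We first estimate $D_k$ on a block $I$ of level $k$. Its jumps $d_i$ in $I$ are martingale differences for $(\cF_i)$. Before centring, $d_i$ vanishes unless $\ell_{k-1}(t_{i-1})<\tau_i^2\le L_k$. For each $x>0$, at most $K(x+1)$ steps begin at times $t\in I$ with $\ell_{k-1}(t)<x$. Hence \eqref{dom} gives, for $q\in\{2,s\}$,
\[
\sum_i\E(|d_i|^q|\cF_{i-1})\le C\int R^{q+2}1_{\{R\le\lambda_k\}}\,\rmd\mu_Y.
\]
For $q=2$ this is at most $CL_k^{2\beta}$, since $4-4\beta\le a$. For $q=s$ it is at most $C\lambda_k^{s+2}\Psi(\lambda_k)$, since $s+2\ge b$. Theorem \ref{lep}, \eqref{small} and Lemma \ref{hier} now give, for $k\ge1$,
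\begin{equation}\label{block}
\E[D_k]_{s;I}^s+\E[B^k-B^{k-1}]_{1;I}^s\le CL_k\lambda_k^s\Psi(\lambda_k).
\end{equation}

For $0\le k\le J$, let $H_k$ be the continuous path that starts at $0$ and is linear, with increment $e_I$, on each block $I$ of level $k$. Set $H_{-1}=B^{-1}=0$. For the rest of this proof, set $H_k=0$ and $B^k=B^J$ when $k>J$. On $[0,n]$ we then have
\[
Z-B^J=\sum_{k\ge0}f_k,\qquad f_k:=D_k-(B^k-B^{k-1})+H_{k-1}-H_k.
\]
We claim that
\begin{equation}\label{fk}
\E[f_k]_{s;[0,n]}^s\le Cn\lambda_k^s\Psi(\lambda_k)\qquad(k\ge0,\ s_0\le s\le s_1).
\end{equation}

Let $k\le J$. By \eqref{DI} and the definition of $e_I$, the path $f_k$ vanishes at all multiples of $L_k$. On each block $I$ of level $k$ we have $\E[f_k]_{s;I}^s\le CL_k\lambda_k^s\Psi(\lambda_k)$. For $k\ge1$ this follows from \eqref{block}, \eqref{small} and Lemma \ref{hier}. For $k=0$ it holds because Brownian $s$-variation has finite moments. Proposition \ref{elem}(c) gives \eqref{fk}.

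For $k=J+1$ we have $f_k=D_k+H_J$ and $L_k=Kn$, so the same estimates give \eqref{fk}. For $k\ge J+2$ we have $f_k=D_k$, and $\ell_{k-1}\ge L_{k-1}/2$ on $[0,n)$. Only return times comparable to $\lambda_k$ are then involved, so on $[0,n)$,
\[
\sum_i\E(|d_i|^q|\cF_{i-1})\le Cn\lambda_k^q\Psi(\lambda_k)\qquad(q=2,s).
\]
Since $n\Psi(\lambda_k)\le C\lambda_k^{2-a}\le C$, Theorem \ref{lep} gives \eqref{fk} in this case too.

Now fix $\lambda$, and put $f'=\sum_{\lambda_k\le\lambda}f_k$ and $f''=\sum_{\lambda_k>\lambda}f_k$. By \eqref{fk} and \eqref{Psi},
\begin{align*}
\big\|[f']_{s_1}\big\|_{s_1}&\le C\lambda\,(n\Psi(\lambda))^{1/s_1}\sum_{\lambda_k\le\lambda}(\lambda_k/\lambda)^{1-b/s_1},\\
\big\|[f'']_{s_0}\big\|_{s_0}&\le C\lambda\,(n\Psi(\lambda))^{1/s_0}\sum_{\lambda_k>\lambda}(\lambda/\lambda_k)^{a/s_0-1}.
\end{align*}
Both geometric sums are bounded, because $s_0<a<b<s_1$. By Proposition \ref{elem}(b),
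\[
\E N_\lambda(Z-B^J)\le(2/\lambda)^{s_1}\E[f']_{s_1}^{s_1}+(2/\lambda)^{s_0}\E[f'']_{s_0}^{s_0}\le Cn\Psi(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
Given an integer $N$, choose $J$ with $2N\le L_J<2KN$. Lemma \ref{SZ}, Proposition \ref{ZB} and time reversal give a coupling of $S$ and $B$ with
\[
\E N_\lambda(S-B;[0,2N])\le CN\Psi(\lambda)\qquad(\lambda>0).
\]
Extend it in any way to a coupling on $[0,\infty)$.

To remove the dependence on $N$, take $U$ uniform on $\{0,\dots,N-1\}$ and independent of $(S,B)$. Let $\Pi_N$ be the joint law of $S(U+\cdot)-S(U)$ and $B(U+\cdot)-B(U)$. Its marginals are the laws of $S$ and $B$, so the sequence $(\Pi_N)$ is tight. For integers $n\le N$, superadditivity gives
\[
\sum_{u<N}N_\lambda(S-B;[u,u+n])\le n\,N_\lambda(S-B;[0,2N]).
\]
Thus the required inequality holds under $\Pi_N$ for all $n\le N$. By lower semicontinuity, it holds for all $n$ under any weak limit point.
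\end{proof}

\subsection{Proof of Theorem \ref{hyp}}
Let $\bar S$ be the process \eqref{defS} for $(\bar T,\bar v)$. By Lemma \ref{sinai}, $\bar v$ has mean zero, and the path $g=S\circ\pi-\bar S\circ\bar\pi$ is uniformly bounded and uniformly Lipschitz. Hence
\begin{equation}\label{bdd}
N_\lambda(g;[0,n])\le Cn\lambda^{-1}1_{\{\lambda\le C\}}\le Cn\Psi(\lambda).
\end{equation}
Apply Theorem \ref{osc} to $\bar S$, and glue the two couplings along $\bar S$. This gives Theorem \ref{osc} for $S$. The proofs of Theorems \ref{main} and \ref{weak} use only that inequality, stationarity and the Lipschitz bound on $S$, so they apply unchanged.\qed

\section{Nonuniformly expanding/hyperbolic flows}

Let $T$ be as in Section 3, and let $h:M\to\R$ be H\"older with $\inf h>0$. Consider the suspension (semi)flow $\phi_t$ over $T$ with roof $h$, equipped with the normalized product of $\mu$ and Lebesgue measure. Let $v$ be a bounded $\R^d$-valued observable of mean zero such that $v(x,u)$ is H\"older in $x$, uniformly in $u$. This is the setting of \cite[Section 5]{LW}. Put
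\[
S(t)=\int_0^tv\circ\phi_u\,\rmd u,\qquad W_n(t)=n^{-1/2}S(nt).
\]

\begin{thm}\label{flow}
Theorems \ref{osc}, \ref{main} and \ref{weak} hold for nonuniformly expanding semiflows and nonuniformly hyperbolic flows, under the same assumptions on $R$.
\end{thm}

\begin{proof}
As before, it suffices to prove Theorem \ref{osc}. The function $\tilde v(x)=\int_0^{h(x)}v(x,u)\,\rmd u$ is H\"older and has mean zero.

Suppose first that $T$ is expanding. After a linear change of time, we may assume that $h\ge1$. Put $\tau=\sum_{l<R}h\circ T^l$ and $V=\sum_{l<R}\tilde v\circ T^l$. Both have weight $R$, and $R\le\tau\le CR$. The suspension of $F$ with roof $\tau$ is a measure-preserving extension of $\phi_t$. If $x_0$ has its invariant law, then Sections 4.1 and 4.2 apply word for word.

Now suppose that $T$ is hyperbolic, and lift the flow to the suspension over $\widehat T$. By Lemma \ref{sinai}, the lifts of $\tilde v$ and $h$ are cohomologous, through bounded functions, to H\"older functions $\bar v$ and $\bar h$ on $\bar\Delta$. We may arrange that $\inf\bar h>0$ by replacing $\bar h$ with $N^{-1}\sum_{j<N}\bar h\circ\bar T^j$ for large $N$. This adds a bounded coboundary. It preserves the H\"older property, since $\bar T$ is Lipschitz for the symbolic metric.

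Write $h\circ\pi=\bar h\circ\bar\pi+\psi-\psi\circ\widehat T$, and let $\bar\phi_t$ be the suspension of $\bar T$ with roof $\bar h$. The map
\[
(x,u)\mapsto\bar\phi_{u-\psi(x)+\sup|\psi|}(\bar\pi x,0)
\]
is a semiconjugacy. The image of the invariant measure is invariant and absolutely continuous. By ergodicity, it is the invariant measure of $\bar\phi_t$.

Let $\bar S$ be the integral of the observable $\bar v/\bar h$ along $\bar\phi_t$. For corresponding initial points, the numbers of laps completed by time $t$ in the two suspensions differ by a bounded amount. Thus $S-\bar S$ is uniformly bounded and uniformly Lipschitz. We conclude by \eqref{bdd} and the expanding case.
\end{proof}

\section{Application to the iterated invariance principle}

Homogenization of multidimensional fast-slow systems rests on the joint convergence of $W_n$ and its iterated integrals \cite{KM,CFKMZ}. For $u\le t$ and a matrix $E$, put
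\[
\mathbb W_n(u,t)=\int_u^t(W_n-W_n(u))\otimes\rmd W_n,\qquad
\mathbb W(u,t)=\int_u^t(W-W(u))\otimes\rmd W+(t-u)E,
\]
where the second integral is in the It\^o sense. We regard these as functions of the interval $[u,t]$, and define their variation norms by the same formula as for increments.

\begin{thm}\label{rough}
Consider a nonuniformly expanding map or semiflow of order $p>2$. There is a matrix $E$ such that, for every $n\ge1$, some coupling of $W_n$ and $W$ satisfies
\[
\big\|[W_n-W]_p\big\|_p+\big\|[\mathbb W_n-\mathbb W]_{p/2}\big\|_{p/2}\le Cn^{-\frac12+\frac1p}.
\]
\end{thm}

\begin{proof}
We use the couplings of Section 4, with $K$ larger if necessary. Put $\theta=\max(2/p,1/2)$, and note that $\theta<1/2+1/p$. Let $\mathbb S$ and $\mathbb B^k$ be the iterated integrals of $S^*$ and $B^k$, the latter in the It\^o sense. Let
\[
\mathbb Z(u,t)=\sum_{u\le t_{i-1}<t_{j-1}<t}m_i\otimes m_j.
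\]
Each of the pairs $(X,\mathbb X)=(S^*,\mathbb S),(B^k,\mathbb B^k),(Z,\mathbb Z)$ satisfies Chen's identity
\[
\mathbb X(u,t)=\mathbb X(u,w)+\mathbb X(w,t)+X([u,w])\otimes X([w,t]).
\]
On a block $I$ of level $k+1$, Proposition \ref{ZB}, \eqref{sumPsi}, \eqref{block} and Theorem \ref{lep} give
\begin{equation}\label{inputs}
\begin{split}
\big\|[Z-B^k]_{p;I}\big\|_p+\big\|[B^{k+1}-B^k]_{1;I}\big\|_p&\le CL_k^{1/p},\\
\big\|[Z]_{p;I}+[B^k]_{p;I}+[B^{k+1}]_{p;I}\big\|_p&\le CL_k^{1/2}.
\end{split}
\end{equation}

1. We first compare $\mathbb Z$ with $\mathbb B^k$. Let $\Theta=\mathbb Z-\mathbb B^k$, and let $a_k$ be the $L^{p/2}$-norm of $[\Theta]_{p/2}$ on a block of level $k$. Then $a_0<\infty$. Let $I_1,\dots,I_K$ be the sub-blocks of $I$. Both $\mathbb Z(I_j)$ and $\mathbb B^k(I_j)$ have mean zero given the data before $I_j$ in the concatenation. So $M_j=\sum_{l\le j}\Theta(I_l)$ is a martingale.

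In any partition of $I$, fewer than $K$ intervals are not contained in a single sub-block. Cut these at the endpoints of the $I_j$, and apply Chen's identity. This gives
\[
[\Theta]_{p/2;I}\le2\Big(\sum_j[\Theta]_{p/2;I_j}^{p/2}\Big)^{2/p}+[M]_{p/2}+C[Z-B^k]_{p;I}\big([Z]_{p;I}+[B^k]_{p;I}\big).
\]
The path $g=B^{k+1}-B^k$ is absolutely continuous. Passing to the limit in left-point Riemann sums, we find that almost surely, for all $u\le t$,
\[
(\mathbb B^{k+1}-\mathbb B^k)(u,t)=\int_u^tB^{k+1}([u,w])\otimes\rmd g(w)+\int_u^t\rmd g(w)\otimes B^k([w,t]).
\]
The $p/2$-variation of this on $I$ is at most $[g]_{1;I}([B^k]_{p;I}+[B^{k+1}]_{p;I})$. By Lemma \ref{dyadic}, \eqref{inputs} and the Cauchy--Schwarz inequality,
\[
a_{k+1}\le C_0K^\theta\log(2K)\,a_k+CL_k^{1/2+1/p},
\]
where $C_0$ does not depend on $K$. Choose $K$ so that $2C_0K^\theta\log(2K)\le K^{1/2+1/p}$. Induction gives $a_k\le CL_k^{1/2+1/p}$.

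2. Next we compare $\mathbb S$ with $\mathbb Z$ on $[0,n]$, where $n=L_J$. Let $U$ equal $S^*-Z$ plus the random constant for which $U(t_0\wedge n)=-\chi(y_0)$. Then $U(t_i)=-\chi(y_i)$ whenever $t_i\le n$. By Chen's identity,
\[
A(u,t):=\mathbb S(u,t)-\mathbb Z(u,t)+U(u)\otimes S^*([u,t])-Z([u,t])\otimes U(t)
\]
is additive over adjacent intervals. For $t_i\le n$ we have $A(t_{i-1},t_i)=\varphi(y_i)$, where
\[
\varphi=\mathbb V-(\chi\circ F)\otimes V+m\otimes\chi
\]
and $\mathbb V(y)$ is the iterated integral of $v$ down the fibre over $y$. The function $\varphi$ has weight $R^2$. Put $E'=\int\varphi\,\rmd\mu_Y/\int\tau\,\rmd\mu_Y$. By \eqref{dec}, the sums
\[
\Phi_j=\sum_{i=1}^j\big(\varphi(y_i)-\tau_iE'\big),\qquad0\le j\le n,
\]
are within a bounded distance of a martingale whose differences are bounded in $L^{p/2}$. Hence $\|[\Phi]_{p/2}\|_{p/2}\le Cn^\theta\log(2n)$ by Lemma \ref{dyadic}.

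Put $\tau_0=1+\min(t_0,n)$ and $\Xi=(\sum_{i=0}^n\tau_i^p)^{1/p}$. Since $\E\min(t_0,n)^p\le n\E t_0^{p-1}\le Cn$, we have $\|\Xi\|_p\le Cn^{1/p}$. The times $t_i$ cut $[0,n]$ into pieces numbered $i=0,1,\dots$. On piece $i$ we have $|U|\le C\tau_i$ and $\mathbb Z=0$, and each term in the definition of $A$ has $1$-variation at most $C\tau_i^2$. Also $[S^*]_p\le[Z]_p+C\Xi$. Additivity gives
\[
[A-(t-u)E']_{p/2}\le[\Phi]_{p/2}+C\Xi^2.
\]
In any partition of $[0,n]$, the intervals that are not contained in a single piece have a bounded number of endpoints in each piece. By the Cauchy--Schwarz inequality, the two terms of $A$ that contain $U$ therefore have $p/2$-variation at most $C\Xi(\Xi+[Z]_p)$. Altogether,
\[
\big\|[\mathbb S-\mathbb Z-(t-u)E']_{p/2}\big\|_{p/2}\le Cn^{1/2+1/p}.
\]

3. For general $n$, take $n\le L_J<Kn$ and restrict the estimates of parts 1 and 2 to $[0,n]$. In the same coupling, $\|[S^*-B^J]_p\|_p\le Cn^{1/p}$ by Lemma \ref{SZ}, Proposition \ref{ZB} and \eqref{sumPsi}. Time reversal transposes the iterated integrals of $S^*$. It also transposes those of $B^J$, because this is true of Stratonovich integrals and the It\^o correction is symmetric. Rescaling proves the theorem, with $E$ the transpose of $E'$.
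\end{proof}

\begin{rem}
For $2<p<3$, the quantity $[W_n-W]_p+[\mathbb W_n-\mathbb W]_{p/2}$ is the inhomogeneous rough path distance, in which solutions of rough differential equations depend on the driver in a locally Lipschitz way \cite{FrV}. If $\Sigma\ne0$, Theorems \ref{main} and \ref{rough} show that the associated Wasserstein distance of order $p/2$ has exact order $n^{-1/2+1/p}$. Unlike the results of Sections 3 and 5, Theorem \ref{rough} is proved here only for expanding systems.
\end{rem}

\appendix
\section{}

The first theorem combines L\'epingle's inequality \cite{Lep} with the Burkholder--Rosenthal inequality \cite{Bu}. For its last sentence see \cite[Chapter 13]{FrV}.

\begin{thm}\label{lep}
Let $s>2$, and let $(M_i,\cF_i)$ be a finite $\R^d$-valued martingale with differences $d_i$. Then
\[
\E[M]_s^s\le C_{s,d}\Big(\E\Big(\sum_i\E(|d_i|^2|\cF_{i-1})\Big)^{s/2}+\sum_i\E|d_i|^s\Big).
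\]
For a Brownian motion $B$ on $[0,1]$ with iterated It\^o integral $\mathbb B$, the variables $[B]_s$ and $[\mathbb B]_{s/2}$ have moments of all orders.
\end{thm}

\begin{thm}\label{garsia}
Let $X=M+A$ on $[0,1]$, where $M$ is a continuous local martingale, $A$ is continuous, adapted and increasing, and $M_0=A_0=0$. Then for $q\ge1$,
\[
\|A_1\|_q+\|\langle M\rangle_1^{1/2}\|_q\le C_q\big\|\sup_t|X_t|\big\|_q.
\]
\end{thm}

The bound for $A$ is the Garsia--Neveu inequality for submartingales; see \cite{LLP}. The bound for $\langle M\rangle$ follows from it by the Burkholder--Davis--Gundy inequality.

\begin{lem}\label{dyadic}
Let $q>1$ and $\theta=\max(1/q,1/2)$. If $(M_i)_{0\le i\le N}$ is a finite-dimensional martingale whose differences have $L^q$-norm at most $1$, then $\|[M]_q\|_q\le CN^\theta\log(2N)$, where $C$ depends only on $q$ and the dimension.
\end{lem}

\begin{proof}
This is the Rademacher--Menshov argument. Every interval with integer endpoints is a non-overlapping union of dyadic intervals, with at most two of each length. Hence
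\[
[M]_q\le2\sum_{2^j\le N}\Big(\sum_{I\text{ dyadic},\ |I|=2^j}|M(I)|^q\Big)^{1/q}.
\]
Burkholder's inequality gives $\|M(I)\|_q\le C|I|^\theta$. So each term of the outer sum has $L^q$-norm at most $C(N2^{-j})^{1/q}2^{j\theta}\le CN^\theta$.
\end{proof}

\end{document}
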